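\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\bar}{\overline}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{A second-moment proof of the null limit of an $L^2$-test for Cox-Processes on dynamic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
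Krei{\ss} proved asymptotic normality of an $L^2$-statistic which tests whether the parameter of a Cox-type model for interactions on a dynamic network is constant in time. We give a short proof under a subset of his assumptions. The network enters through one variance bound for the information matrix. The rest is an inequality for concave functions and the martingale central limit theorem. Momentary-$m$-dependence, restrictions on hubs and exponential inequalities are not needed. We also show that the original formula for the limiting variance relies on a regularity property of the edge probability which the original assumptions do not imply, and we give the variance in general.
\end{abstract}

\section{Introduction}
Interaction data record when pairs of actors exchange messages, trips or other events. A common model attaches to each pair $u$ a counting process with intensity $C_u(t)\exp(\theta_0(t)^TX_u(t))$. Here $C_u(t)$ indicates whether the pair is an edge of a random network at time $t$, and $X_u(t)$ is a covariate. In order to test whether $\theta_0$ is constant, Krei{\ss} \cite{K21} integrates the squared distance between a local and a global estimator. His main asymptotic result, Theorem 3.1 in \cite{K21}, states that this statistic has a normal limit under the hypothesis, although the pairs are dependent. All references to \cite{K21} are to its arXiv version.

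The proof in \cite{K21} is long for two reasons. The variance process of the leading term is expanded into a sum over triples of pairs. This creates non-predictable integrands, which are treated by momentary-$m$-dependence, leave-out filtrations and bounds on hubs. Moreover, the local estimator is controlled uniformly in time by exponential inequalities, discretisation and the Newton--Kantorovich theorem. Our contribution is a proof in which neither difficulty arises. It rests on three observations.
\begin{enumerate}
\item The leading term is a quadratic form, with a deterministic kernel, in a single $q$-dimensional martingale. Its variance process has the form $4\int Y^TVY\,ds$, where $V$ is the information matrix. If $V$ is replaced by its mean \emph{before} anything is expanded, all integrands stay predictable.
\item Concavity bounds the linearisation error of the local estimator by the square of the score, whether or not the score is small. A fourth moment at each fixed time then replaces the uniform rates.
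\item Both steps only need that $V$ has variance $o(h)$, where $h$ is the bandwidth. The crudest estimate which the mixing assumption of \cite{K21} permits already gives this.
\end{enumerate}

One point in the original statement has to be corrected. We prove asymptotic normality with an explicit deterministic variance $B_n$, without adding any assumption. The constant $B$ of \cite{K21} is the limit of $B_n$ if the edge probability is asymptotically constant over one bandwidth. This property is used tacitly in the last step of the proof of Lemma 5.2 in \cite{K21}. Without it the limit $N(0,B)$ can fail, even for independent pairs. Our theorem yields that limit in every case in which it is true.

For the model we refer to Butts \cite{B08}, Perry and Wolfe \cite{PW13} and Krei{\ss}, Mammen and Polonik \cite{KMP19}. The type of test goes back to H\"ardle and Mammen \cite{HM93}, and the martingale approach to integrated squared errors to Hall \cite{H84}. From \cite{K21} we keep the network blocks and the overall plan: linearise, remove the diagonal and apply Rebolledo's theorem. The leave-out technique which we avoid is due to Mammen and Nielsen \cite{MN07}. The closest later work known to us is Kreiss, Mammen and Polonik \cite{KMP21} on a related test for the baseline intensity. They also sum over all pairs to obtain one martingale, but they still assume momentary-$m$-dependence. Replacing an information matrix by its limit is classical for parametric estimators (Andersen and Gill \cite{AG82}). Our use of concavity follows Hjort and Pollard \cite{HP93}, and the comparison of Hessians is that of Bach \cite{B10}.

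Section \ref{sec:dep} contains the notation and the variance bound. The theorem and its assumptions are stated in Section \ref{sec:test}. Section \ref{sec:example} illustrates the role of $B_n$. All proofs are in the Appendix (Section \ref{sec:app}), which ends with the two classical martingale results that we use. No result of \cite{K21} is invoked.

\section{Dependence on Dynamic Networks}
\label{sec:dep}

\subsection{Preliminaries and Notation}
Let $L_n$ be the set of directed or undirected pairs of distinct vertices from $\{1,\dots,n\}$, and let $r_n:=|L_n|\leq n^2$. We write $u$ for a pair and drop the index $n$ from all processes.

\medskip\noindent\textbf{Measurability}\\
\emph{With respect to a filtration $(\mathcal{F}_t)_{t\in[0,T]}$, the family $(N_u)_{u\in L_n}$ is a multivariate counting process with intensities $\lambda_u$. In particular, no two components jump together. The processes $X_u:[0,T]\to\IR^q$ and $C_u:[0,T]\to\{0,1\}$ are predictable.}

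\medskip
Put $M_u(t):=N_u(t)-\int_0^t\lambda_u(s)ds$. We suppose that $p_n(t):=\IP(C_u(t)=1)$ is the same for all $u$, as it is in an exchangeable network. Let $p_n:=\inf_tp_n(t)$, which may tend to zero. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or a matrix, and $\preceq$ is the usual order of symmetric matrices.

\subsection{Mixing Networks}
For random variables $\xi$ and $\xi'$, the coefficient $\beta(\xi,\xi')$ is the total variation distance between their joint law and the product of their laws. Hence, for bounded functions $f$ and $g$,
\begin{equation}
\label{eq:cov}
|\Cov(f(\xi),g(\xi'))|\leq2\|f\|_\infty\|g\|_\infty\,\beta(\xi,\xi').
\end{equation}
A \emph{block system} with $\mathcal{K}$ types is a family of disjoint random sets $G(k,m)\subseteq L_n$, where $k\leq\mathcal{K}$ and $m\leq r_n$. Empty blocks are allowed. For real random variables $(\chi_u)_{u\in L_n}$ we define
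$$U_{k,m}:=\sum_{u\in G(k,m)}\chi_u,\qquad\beta:=\max_{k,m}\beta\big((U_{k,j})_{j<m},U_{k,m}\big),\qquad S:=\max_{k,m}|G(k,m)|.$$
In \cite{K21}, blocks of the same type are far apart in the network, which is the reason for $\beta$ to be small. The following lemma is all we need about them. It is proved in Appendix \ref{app:var}.

\begin{lemma}
\label{lem:var}
Suppose that $|\chi_u|\leq1$ and that the blocks cover all $u$ with $\chi_u\neq0$. Then, for every $b>0$,
$$\Var\Big(\sum_u\chi_u\Big)\leq\mathcal{K}\Big(b\sum_u\IE\chi_u^2+r_n^2\,\IP(S>b)+4\mathcal{K}r_n^3\beta\Big).$$
\end{lemma}

\section{Application to the Goodness of Fit Test}
\label{sec:test}
We work throughout under the hypothesis
$$\mathrm{H}_0:\quad\lambda_u(t)=C_u(t)\exp\big(\theta_0^TX_u(t)\big)\quad\text{for a constant }\theta_0\in\Theta\subseteq\IR^q.$$
With $K_{h,t}(s):=h^{-1}K((s-t)/h)$, the local log-likelihood is
$$\ell_n(\theta;t):=\sum_u\int_0^TK_{h,t}(s)\Big(\theta^TX_u(s)\,dN_u(s)-C_u(s)e^{\theta^TX_u(s)}ds\Big).$$
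Let $\hat\theta_n(t)$ be a measurably chosen maximiser of $\ell_n(\cdot\,;t)$ over the closure of $\Theta$. Every maximiser over $\Theta$ qualifies, so taking the closure only ensures existence (see also Remark \ref{rem:interior}). Let $\bar\theta_n$ be an estimator of the constant $\theta_0$, let $w$ be a weight function and put $\bar p_n(t):=\int_0^TK_{h,t}(s)p_n(s)ds$. The test statistic is
$$T_n:=\int_0^T\big\|\hat\theta_n(t)-\bar\theta_n\big\|^2\,\bar p_n(t)w(t)\,dt.$$
Its centring and variance are described by
\begin{align*}
\Sigma_t&:=\IE\big(X_u(t)X_u(t)^Te^{\theta_0^TX_u(t)}\,\big|\,C_u(t)=1\big),\\
f_n(s,t)&:=\int_0^ThK_{h,y}(s)K_{h,y}(t)\,\Sigma_y^{-2}\frac{w(y)}{\bar p_n(y)}\,dy,\\
A_n&:=\frac1{r_n}\sum_u\int_0^TX_u(s)^Tf_n(s,s)X_u(s)\,dN_u(s),\\
B_n&:=\frac4h\int_0^T\!\!\int_0^s\tr\big(f_n(s,t)\Sigma_sf_n(s,t)\Sigma_t\big)\,p_n(s)p_n(t)\,dt\,ds,\\
B&:=4\int_0^2\kappa(x)^2dx\int_0^T\tr\big(\Sigma_t^{-2}\big)w(t)^2dt,\qquad\kappa(x):=\int K(y)K(y+x)\,dy.
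\end{align*}
The matrix $\Sigma_t$ has the opposite sign in \cite{K21}. This does not affect $A_n$ and $B$, which are the same as there. The following theorem is proved in Appendix \ref{app:main}.

\begin{theorem}
\label{thm:main}
Suppose that $\mathrm{H}_0$ and the assumptions (A1)--(A6) and (D3) below hold. Put $\mathcal{T}_n:=r_nh^{1/2}T_n-h^{-1/2}A_n$.
\begin{enumerate}
\item The sequence $B_n$ is bounded, and $\mathcal{T}_n\overset{d}{\to}N(0,B')$ along every subsequence on which $B_n\to B'$. In particular,
$$\mathcal{T}_n\overset{d}{\to}N(0,B)\quad\text{if and only if}\quad B_n\to B.$$
\item We have $B_n\to B$ whenever
\begin{equation}
\label{eq:flat}
\sup_{|s-t|\leq h}\left|\frac{p_n(s)}{p_n(t)}-1\right|\to0.
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:flat} holds, for instance, if $p_n(t)/p_n$ is a fixed continuous function, which is the setting of \cite{KMP21}. We now list the assumptions. Each is implied by the assumption with the same label in \cite{K21}.

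\medskip\noindent\textbf{(A1) Weight}\\
\emph{The function $w\geq0$ is continuous and vanishes outside $\IT:=[\delta,T-\delta]$, where $\delta>0$.}

\medskip\noindent\textbf{(A2) Parameter Space}\\
\emph{The set $\Theta$ is open and bounded, and it contains $\theta_0$.}

\medskip\noindent\textbf{(A3) Model}\\
\emph{The matrix $\Sigma_t$ depends neither on $n$ nor on $u$. The covariates satisfy $\|X_u(t)\|\leq\hat K$ for a constant $\hat K$, and $\|\bar\theta_n-\theta_0\|=O_P((r_np_n)^{-1/2})$.}

\medskip
In \cite{K21} the last rate is stated with $\int_0^T\bar p_n(t)dt$ in place of $p_n$. This integral is at least $(T-2h)p_n$.

\medskip\noindent\textbf{(A4) Kernel and Bandwidth}\\
\emph{The kernel $K$ is a bounded probability density on $[-1,1]$. Moreover, $h\to0$ and $\sqrt{r_np_n}\,h\to\infty$.}

\medskip
The logarithmic factors and the H\"older continuity of $K$ required in \cite{K21} are not needed.

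\medskip\noindent\textbf{(A5) Fisher Information}\\
\emph{The map $t\mapsto\Sigma_t$ is continuously differentiable on $[0,T]$, and every $\Sigma_t$ is invertible.}

\medskip\noindent\textbf{(A6) Edge Probability}\\
\emph{The sequence $\sup_tp_n(t)/p_n$ is bounded.}

\medskip
In \cite{K21}, $p_n(\cdot)$ is in addition H\"older continuous, with a constant that may be a power of $n$. This does not imply \eqref{eq:flat}.

\medskip\noindent\textbf{(D3) Mixing}\\
\emph{There are constants $\mathcal{K}$ and $c_0$ with the following property. For all large $n$ and all $t\in[0,T]$, some block system with $\mathcal{K}$ types covers $\{u:C_u(t)=1\}$ and satisfies}
$$\IP\big(S>c_0\sqrt{r_np_n}\big)\leq c_0r_n^{-2}\qquad\text{\emph{and}}\qquad\beta\leq c_0r_n^{-3}.$$
\emph{Here $\beta$ is computed with $\chi_u$ equal to any fixed entry of $X_u(t)X_u(t)^T\lambda_u(t)$.}

\medskip
To obtain this from (D3) in \cite{K21}, take the $\Delta_n$-partition provided there, with the blocks numbered $1,\dots,r_n$ as in Lemma 2.15 of that paper. It covers the active pairs. Its mixing coefficients are at most $\alpha_1e^{-\alpha_2\Delta_n}$. They refer to the data $(N_u,X_u,C_u)$ near time $t$ and, as throughout \cite{K21}, they are understood to apply to block sums of functions of these data. The choice $\Delta_n=(6/\alpha_2)\log n$ gives $\beta\leq\alpha_1r_n^{-3}$. On the event $\Gamma_n^t=1$ of \cite{K21} we have $S^2\leq c_3r_np_n^*/\log(r_np_n^*)$ with $p_n^*=\sup_tp_n(t)$, so that $S\leq c_0\sqrt{r_np_n}$ by (A6). The complement of this event has exponentially small probability, uniformly in $t$.

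The other parts of (D3) in \cite{K21} are not used. Neither are its assumptions (H1), (H2), (D1), (D2), (AD) and (AC). In fact, our (D3) can be replaced by its consequence \eqref{eq:en} below.

\section{Illustration: An Oscillating Network}
\label{sec:example}
We show that the conclusion $\mathcal{T}_n\overset{d}{\to}N(0,B)$ needs a condition such as \eqref{eq:flat}. Take $q=1$, $X_u\equiv1$, $\theta_0=0$, $K(y)=(1-|y|)_+$, $h=n^{-1/2}$ and $w\not\equiv0$. Let $\bar\theta_n$ be the maximum likelihood estimator. Let $\tau_u$ be standard exponential and $\omega_u$ uniform on $[0,1]$, all independent. With $g(y):=(2+\cos2\pi y)/3$ put
$$C_u(s):=\Ind\big(\tau_u\geq s,\ \omega_u\leq g(s/h)\big),\qquad N_u(s):=\Ind\big(\tau_u\leq s,\ \omega_u\leq g(\tau_u/h)\big).$$
The filtration contains the $\omega_u$ at time zero and reveals the processes $\Ind(\tau_u\leq s)$. Then $N_u$ has intensity $C_u$, and $p_n(s)=e^{-s}g(s/h)$.

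In Appendix \ref{app:example} we check that this model satisfies the assumptions of \cite{K21}, and that
\begin{equation}
\label{eq:counter}
B_n\to B+\frac12\int_0^2\kappa(x)^2\cos(2\pi x)\,dx\int_0^Tw(t)^2dt>B.
\end{equation}
By Theorem \ref{thm:main}, $\mathcal{T}_n$ has a normal limit whose variance is larger than $B$.

\section{Appendix}
\label{sec:app}

\subsection{Proof of Lemma \ref{lem:var}}
\label{app:var}
If $S\leq b$, the Cauchy--Schwarz inequality within each block gives $\sum_{k,m}U_{k,m}^2\leq b\sum_u\chi_u^2$. In any case this sum is at most $r_n^2$. By \eqref{eq:cov}, the covariance of $U_{k,m}$ and $\sum_{j<m}U_{k,j}$ is at most $2r_n^2\beta$. Therefore
$$\Var\Big(\sum_u\chi_u\Big)\leq\mathcal{K}\sum_k\Var\Big(\sum_mU_{k,m}\Big)\leq\mathcal{K}\Big(\sum_{k,m}\IE U_{k,m}^2+4\mathcal{K}r_n^3\beta\Big),$$
and the claim follows.\qed

\subsection{Proof of Theorem \ref{thm:main}}
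\label{app:main}
The letter $c$ denotes positive constants which depend neither on $n$ nor on time. Put $a:=r_np_n$, so that $ah^2\to\infty$ by (A4). Let $n$ be so large that $3h<\delta$ and $ah\geq1$. The functions $\varrho(s):=p_n(s)/p_n$ on $[0,T]$ and $\bar\varrho(t):=\bar p_n(t)/p_n$ on $[h,T-h]$ take values in $[1,c]$. Define
$$W(s):=\frac1{\sqrt a}\sum_u\int_0^sX_u\,dM_u,\qquad V(s):=\frac1a\sum_uX_u(s)X_u(s)^T\lambda_u(s),$$
and $v(s):=\IE V(s)=\varrho(s)\Sigma_s$. The martingale $W$ has paths of finite variation and predictable covariation $\int V\,ds$. By (A5), the eigenvalues of $\Sigma_s$ and $v(s)$ lie in $[c^{-1},c]$.

\begin{lemma}
\label{lem:mom}
We have
\begin{equation}
\label{eq:en}
e_n^2:=\sup_{s\in[0,T]}\IE\|V(s)-v(s)\|^2=o(h).
\end{equation}
Moreover, let $\psi$ be a deterministic matrix-valued function with $\|\psi\|\leq ch^{-1/2}$ which vanishes outside an interval $I$ of length at most $2h$. Then $\IE\|\int \psi\,dW\|^4\leq c$.
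\end{lemma}

\begin{proof}
Each entry of $X_uX_u^T\lambda_u(s)$ is bounded by $c\,C_u(s)$, and $\sum_u\IE C_u(s)\leq ca$. By Lemma \ref{lem:var} with $b=c_0\sqrt a$ and by (D3), each entry of $aV(s)$ has variance at most $ca^{3/2}$. Hence $e_n^2\leq ca^{-1/2}=o(h)$.

By Theorem \ref{thm:BDG}, $\IE\|\int \psi\,dW\|^4\leq ch^{-2}\,\IE\big(\sum_{s\in I}\|\Delta W(s)\|^2\big)^2$. We have
$$\sum_{s\in I}\|\Delta W(s)\|^2=\int_I\tr V(s)\,ds+\frac1a\sum_u\int_I\|X_u\|^2dM_u.$$
The first term has second moment at most $ch^2$, because $\IE\|V(s)\|^2\leq c$. The second term has second moment at most $ch/a\leq ch^2$, by the It\^o isometry.
\end{proof}

Next we linearise the statistic. For $t\in\IT$ let
$$Z(t):=h^{1/2}\int_0^TK_{h,t}\,dW,\qquad\zeta(t):=\big(\bar\varrho(t)\Sigma_t\big)^{-1}Z(t),\qquad\mu(dt):=\bar\varrho(t)w(t)\,dt.$$
Lemma \ref{lem:mom} gives $\IE\|Z(t)\|^4\leq c$.

\begin{lemma}
\label{lem:lin}
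We have $r_nh\,T_n=\int\|\zeta\|^2d\mu+o_P(h^{1/2})$.
\end{lemma}

\begin{proof}
Let $J(t):=\int K_{h,t}V\,ds$ and $D(t):=\|J(t)-\bar\varrho(t)\Sigma_t\|$. Since $\Sigma$ is Lipschitz continuous,
$$D(t)\leq ch+\int K_{h,t}\|V-v\|\,ds.$$
By \eqref{eq:en} and Jensen's inequality, $\sup_{t\in\IT}\IE D(t)^2=o(h)$. By \eqref{eq:en} and the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:supD}
\sup_{t\in\IT}D(t)\leq ch+ch^{-1/2}\Big(\int_0^T\|V-v\|^2ds\Big)^{1/2}=o_P(1).
\end{equation}
We may therefore work on the event that the eigenvalues of $J(t)$ lie in $[c^{-1},c]$ for all $t\in\IT$.

Fix $t\in\IT$ and let $\phi(x):=a^{-1}\ell_n(\theta_0+x;t)$. Then $z:=\nabla\phi(0)=(ah)^{-1/2}Z(t)$ and
$$J_x:=-\nabla^2\phi(x)=\frac1a\sum_u\int K_{h,t}\,X_uX_u^T\,e^{x^TX_u}\lambda_u\,ds.$$
Thus $J_0=J(t)$ and $e^{-\hat K\|x\|}J_0\preceq J_x\preceq e^{\hat K\|x\|}J_0$. For $\|x\|\leq\operatorname{diam}\Theta$, the eigenvalues of $J_x$ are consequently at least $c^{-1}$, and $\|J_x-J_0\|\leq c\|x\|$.

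Now take $x=\hat\theta_n(t)-\theta_0$. We claim that
\begin{equation}
\label{eq:concave}
\|x\|\leq c\|z\|\qquad\text{and}\qquad\|z-J_0x\|\leq c\|z\|^2.
\end{equation}
The first bound follows from $0\leq\phi(x)-\phi(0)\leq z^Tx-c^{-1}\|x\|^2$. If $\hat\theta_n(t)\in\Theta$, the second follows from the first and from $0=\nabla\phi(x)=z-\int_0^1J_{yx}\,x\,dy$. If $\hat\theta_n(t)\in\partial\Theta$, then $c\|z\|\geq\|x\|\geq\operatorname{dist}(\theta_0,\partial\Theta)>0$, and so $\|z-J_0x\|\leq c\|z\|\leq c\|z\|^2$.

In terms of $\xi(t):=\sqrt{ah}\,(\hat\theta_n(t)-\theta_0)$, the bounds \eqref{eq:concave} give
$$\|\xi\|\leq c\|Z\|,\qquad\|\xi-\zeta\|\leq cR\|Z\|,\qquad\text{where }R:=D+(ah)^{-1/2}\|Z\|.$$
Since $(ah)^{-1}=o(h)$, we have $\IE\int R^2d\mu=o(h)$. Put $\eta:=\sqrt{ah}\,(\bar\theta_n-\theta_0)$, which is $O_P(h^{1/2})$ by (A3). Then $r_nh\,T_n=\int\|\xi-\eta\|^2d\mu$, and
\begin{align*}
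\Big|r_nh\,T_n-\int\|\zeta-\eta\|^2d\mu\Big|&\leq c\int R\,\|Z\|\big(\|Z\|+\|\eta\|\big)d\mu\\
&\leq c\Big(\int R^2d\mu\Big)^{1/2}\Big(\int\big(\|Z\|^4+\|\eta\|^4\big)d\mu\Big)^{1/2}=o_P(h^{1/2}).
\end{align*}
Finally,
$$\int\zeta\,d\mu=h^{1/2}\int_0^T\Big(\int K_{h,t}(s)\Sigma_t^{-1}w(t)\,dt\Big)dW(s)=O_P(h^{1/2}),$$
because the inner integral is deterministic and bounded. Therefore $\int\|\zeta-\eta\|^2d\mu=\int\|\zeta\|^2d\mu+O_P(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F:=p_nf_n$. This kernel is deterministic, continuous and bounded by $c$. It satisfies $F(s,t)=F(t,s)=F(s,t)^T$, and it vanishes for $|s-t|\geq2h$. By Fubini's theorem, applied pathwise,
$$\int\|\zeta\|^2d\mu=\int_0^T\!\!\int_0^TdW(s)^TF(s,t)\,dW(t).$$
The diagonal contributes $\sum_s\Delta W(s)^TF(s,s)\Delta W(s)=A_n$, as no two counting processes jump together. The regions $t<s$ and $t>s$ contribute equally. Lemma \ref{lem:lin} thus gives $\mathcal{T}_n=Q_n+o_P(1)$, where
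$$Q_n:=2\int_0^TY(s)^TdW(s),\qquad Y(s):=h^{-1/2}\int_{[0,s)}F(s,t)\,dW(t).$$
The process $Y$ is adapted and left-continuous, and $\IE\|Y(s)\|^4\leq c$ by Lemma \ref{lem:mom}. We apply Theorem \ref{thm:Reb} with $H_u:=2a^{-1/2}Y^TX_u$.

\emph{The variance process.} We have $\sum_uH_u^2\lambda_u=4Y^TVY$. Put $\gamma(s):=Y(s)^Tv(s)Y(s)$. The Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:replace}
\IE\big(\|Y(s)\|^2\,\|V(s)-v(s)\|\big)\leq ce_n.
\end{equation}
Hence $\int_0^TY^TVY\,ds=\int_0^T\gamma\,ds+o_P(1)$. Only increments of $W$ after $s_0:=\max(s-2h,0)$ enter $Y(s)$. So the It\^o isometry yields
$$\IE\big(\gamma(s)\,\big|\,\mathcal{F}_{s_0}\big)=\frac1h\int_{s_0}^s\tr\Big(F(s,t)v(s)F(s,t)\,\IE\big(V(t)\,\big|\,\mathcal{F}_{s_0}\big)\Big)dt.$$
Taking expectations, we find that $4\,\IE\int_0^T\gamma\,ds=B_n$ and that $B_n\leq c$. The same formula shows that $\IE(\gamma(s)|\mathcal{F}_{s_0})$ has standard deviation at most $ce_n$. For $t\leq s-2h$, the variable $\gamma(t)$ is $\mathcal{F}_{s_0}$-measurable, and therefore $|\Cov(\gamma(s),\gamma(t))|\leq ce_n$. For $|s-t|<2h$ the covariance is at most $c$. It follows that $\Var(\int_0^T\gamma\,ds)\leq c(e_n+h)\to0$, and so
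$$\sum_u\int_0^TH_u^2\lambda_u\,ds=B_n+o_P(1).$$

\emph{The Lindeberg condition.} If $|H_u|>\epsilon$, then $2\hat K\|Y\|>\epsilon\sqrt a$. By \eqref{eq:replace} and the bound on the fourth moment,
\begin{align*}
\IE\sum_u\int_0^TH_u^2\,\Ind(|H_u|>\epsilon)\lambda_u\,ds&\leq ce_n+c\int_0^T\IE\Big(\|Y\|^2\,\Ind\big(2\hat K\|Y\|>\epsilon\sqrt a\big)\Big)ds\\
&\leq ce_n+\frac{c}{\epsilon^2a}\to0.
\end{align*}
Theorem \ref{thm:Reb} now proves part 1.

\emph{The constant.} Substituting $t=s-hx$ gives
\begin{equation}
\label{eq:Bn}
B_n=4\int_{\delta-h}^{T-\delta+h}\!\!\int_0^2\tr\big(F(s,s-hx)\,v(s)\,F(s,s-hx)\,v(s-hx)\big)\,dx\,ds,
\end{equation}
where
$$F(s,s-hx)=\int K(y)K(y-x)\,\Sigma_{s-hy}^{-2}\,\frac{w(s-hy)}{\bar\varrho(s-hy)}\,dy.$$
Under \eqref{eq:flat}, both $\bar\varrho(s-hy)$ and $\varrho(s-hx)$ equal $\varrho(s)+o(1)$, uniformly in the ranges of integration. Since $\Sigma$ and $w$ are uniformly continuous, we obtain uniformly
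$$F(s,s-hx)=\kappa(x)\Sigma_s^{-2}\frac{w(s)}{\varrho(s)}+o(1),\qquad v(s-hx)=\varrho(s)\Sigma_s+o(1).$$
The integrand in \eqref{eq:Bn} is therefore $\kappa(x)^2\tr(\Sigma_s^{-2})w(s)^2+o(1)$. This proves part 2.
\end{proof}

\begin{remark}
\label{rem:interior}
The proof does not need the maximisers to lie in the open set $\Theta$, but this is easy to add. Suppose, as in \cite{K21}, that $K$ is continuous and that (D3) also covers $\chi_u=\lambda_u(t)$. Approximating $K$ uniformly within $\epsilon$ by a step function on $[-1,1]$ gives
$$\|z\|\leq\frac{c_\epsilon}{\sqrt a\,h}\sup_s\|W(s)\|+\frac{c\epsilon}{ah}\sum_u\int_{[t-h,t+h]}(dM_u+2\lambda_u\,ds).$$
By Doob's inequality, the martingale terms are $O_P((\sqrt a\,h)^{-1})=o_P(1)$, uniformly in $t\in\IT$. The remaining term is at most $c\epsilon+o_P(1)$, by the argument for \eqref{eq:supD}. Hence $\sup_{t\in\IT}\|\hat\theta_n(t)-\theta_0\|=o_P(1)$ by \eqref{eq:concave}.
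\end{remark}

\subsection{Details for Section \ref{sec:example}}
\label{app:example}
Here $\Sigma_t=1$. The Fourier transform of $K$ vanishes at $2\pi$, so $\bar p_n(t)=\frac23e^{-t}+O(h)$. It follows that $f_n(s,s-hx)=\frac32e^sw(s)\kappa(x)+o(1)$ uniformly, and
$$B_n=9\int_0^T\!\!\int_0^2w(s)^2\kappa(x)^2\,g(s/h)\,g(s/h-x)\,dx\,ds+o(1).$$
The mean of $g(y)g(y-x)$ over one period in $y$ is $(4+\frac12\cos2\pi x)/9$. The Riemann--Lebesgue lemma now gives the limit in \eqref{eq:counter}. The Fourier transform of the even function $\kappa$ is the square of that of $K$, so it is positive almost everywhere. The transform of $\kappa^2$ is a positive multiple of its self-convolution, and is thus positive at $2\pi$. This proves the inequality in \eqref{eq:counter}.

It remains to check the assumptions of \cite{K21}. The labels in the following list are those of that paper. The pairs are independent and identically distributed, and $p_n\geq e^{-T}/3$. We put distinct pairs at distance $\infty$ and take $m=1$.
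\begin{itemize}
\item \emph{(A1)--(A6).} Given $C_u(s)=1$, we have $(X_u(s),N_u(s))=(1,0)$ almost surely, for every $n$. The function $p_n(\cdot)$ has Lipschitz constant $O(n^{1/2})$. The estimator $\bar\theta_n=\log(\sum_uN_u(T)/\sum_u\int C_u\,ds)$ has rate $r_n^{-1/2}$. The other requirements are immediate.
\item \emph{(H1), (H2), (D2), (AD), (AC).} All pairs are active at time zero, so $K_m^{L_n}=1$, and there are no hubs for the threshold $2$. The measure $d|M_u|=dN_u+\lambda_u\,ds$ has mass at most $1+T$. Hence all quantities in (D2) and (AD) are bounded. The Glivenko--Cantelli theorem for $(\tau_u,\omega_u)$ gives (AC).
\item \emph{(D3).} Split $L_n$ at time zero, uniformly at random and independently of the data, into blocks of one type with $\lceil h^{-1/2}\rceil$ elements each, apart from one remainder. Then $\Gamma_n^t=1$ for large $n$, and the mixing coefficients and the covariances vanish. The variances are at most $c\,\IP(u\in G(1,m))$, as required.
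\item \emph{(D1).} Independence gives momentary-$m$-dependence. The functions $\tilde\phi^J_{n,u_1u_2}$ are bounded, and they change by $O(r_n^{-1})$ when $J$ varies among sets of at most four pairs. Also, $\IE\iint_{|s-t|\leq2h}d|M_u|(s)\,d|M_{u'}|(t)=O(h)$ for $u\neq u'$. Consider the five conditions of Theorem 2.11 in \cite{K21}, in order. The first expression is zero. The other four are $r_n^{-2}$ times sums of $O(r_n^4)$, $O(r_n^3)$, $O(r_n^2)$ and $O(r_n^2)$ non-zero terms. These terms have size $O(hr_n^{-2})$, $O(hr_n^{-1})$, $O(h)$ and $O(h)$, respectively. So all four expressions are $O(h)$.
\end{itemize}

\subsection{Useful Results}
The first result is the Burkholder--Davis--Gundy inequality for the fourth moment (cf.\ Theorem IV.48 in \cite{P05}). We apply it coordinatewise.

\begin{theorem}
\label{thm:BDG}
There is a universal constant $c$ such that every real c\`adl\`ag martingale $M$ with $M(0)=0$ satisfies $\IE M(T)^4\leq c\,\IE[M]_T^2$. If $M$ has paths of finite variation, then $[M]_T=\sum_{s\leq T}\Delta M(s)^2$.
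\end{theorem}

The second is Rebolledo's central limit theorem \cite{R80} at a single time point (cf.\ Theorem II.5.1 in \cite{ABGK93}).

\begin{theorem}
\label{thm:Reb}
For each $n$, let $(N_u)$ be a multivariate counting process with intensities $\lambda_u$ and martingales $M_u$, and let the $H_u$ be locally bounded and predictable. Suppose that, for a constant $\sigma^2\geq0$ and all $\epsilon>0$,
$$\sum_u\int_0^TH_u^2\lambda_u\,ds\overset{\IP}{\to}\sigma^2\qquad\text{and}\qquad\sum_u\int_0^TH_u^2\,\Ind(|H_u|>\epsilon)\lambda_u\,ds\overset{\IP}{\to}0.$$
Then $\sum_u\int_0^TH_u\,dM_u\overset{d}{\to}N(0,\sigma^2)$.
\end{theorem}

\end{document}
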